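\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\def\P{{\mathbf{P}}}
\def\NP{{\mathbf{NP}}}
\def\RP{{\mathbf{RP}}}
\def\SSP{{\mathbf{SSP}}}
\def\AGP{{\mathbf{AGWP}}}
\def\MCP{{\mathbf{MCP}}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\eps{\varepsilon}

\begin{document}

\title{Subset sum problem in solvable groups and in lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of the subset sum problem in two classes of groups. Unless $\NP=\RP$, a finitely generated solvable group has polynomial time subset sum problem if and only if it is virtually nilpotent; for metabelian and for linear solvable groups it suffices to assume $\P\ne\NP$. For a lattice in a connected linear Lie group the problem is either in $\P$ or $\NP$-complete, and we say which. In particular, it is $\NP$-complete in every lattice, cocompact or not, in a connected semisimple linear group of real rank at least two.
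\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subset sum problem in a group, introduced by Myasnikov, Nikolaev and Ushakov in~\cite{MNU}, asks whether a given element is the product of a subsequence of a given list. They show that it is solvable in polynomial time in virtually nilpotent and in hyperbolic groups, and that it is $\NP$-complete in a number of metabelian groups. Frenkel, Nikolaev and Ushakov~\cite{FNU} found more easy groups among free products, and more hard ones among direct products. Behind these results stands the question of what separates the easy groups from the hard ones. Here we answer it for solvable groups and for lattices in connected linear Lie groups.

Among solvable groups, the answer was known for polycyclic ones. After a first example in~\cite{KLZ}, Nikolaev and Ushakov~\cite{NU} proved $\NP$-completeness for every polycyclic group that is not virtually nilpotent. Hardness is also known for particular families, such as free metabelian groups~\cite{MNU}, lamplighter groups and other wreath products~\cite{MT,GKLZ}. These proofs exploit commuting elements of a specific kind. A general solvable group of exponential growth offers such elements only in a quotient of a subgroup, and hardness does not lift from quotients, as free groups show. We get around this by a probabilistic argument that descends the derived series and needs no information on the kernel.

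Among lattices in semisimple groups of higher rank, the reducible ones contain $F_2\times F_2$, where the problem is $\NP$-complete by a theorem of Lohrey and Zetzsche~\cite{LZ}. The irreducible non-uniform ones contain hard polycyclic subgroups. Irreducible uniform (that is, cocompact) lattices are a different matter. Their solvable subgroups are virtually abelian, and in such a lattice in $PSL_2(\RR)\times PSL_2(\RR)$ every nontrivial element has abelian centralizer. We show that they are hard nevertheless, for a geometric reason. Words in the lattice can imitate a unipotent one-parameter group with exponential precision, and in higher rank a graph of polynomial size can detect an exponentially small discrepancy.

\subsection{Preliminaries}\label{sec:prelim}

In every algorithmic problem below the group $G$ is fixed and finitely generated, and its elements are given as words in the generators. We use three problems; the first two are those of~\cite{MNU} and~\cite{FNU}.
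\begin{description}
\item[The subset sum problem $\SSP(G)$] Given $g_1,\ldots,g_k,g\in G$, decide whether $g=g_1^{\eps_1}\cdots g_k^{\eps_k}$ for some $\eps_1,\ldots,\eps_k\in\{0,1\}$.
\item[The acyclic graph word problem $\AGP(G)$] Given a directed acyclic graph with edges labeled by elements of $G$, an initial vertex and a terminal vertex, decide whether some directed path from the first to the second has label $1$.
\item[The multiple choice problem $\MCP(G)$] Given finite lists $U_1,\ldots,U_m$ of elements of $G$, decide whether $1\in U_1\cdots U_m$.
\end{description}
Both $\SSP$ and $\MCP$ reduce to $\AGP$, by taking a chain of parallel edges. Each of the three problems for a finitely generated subgroup reduces to the same problem for $G$. All three are in $\NP$ when the word problem of $G$ is in $\P$, as it is for linear groups~\cite{LiZa,Simon}.

Unless stated otherwise, reductions are deterministic, many-to-one and run in polynomial time, and $\NP$-hardness refers to such reductions. In one theorem we use a \emph{randomized Cook reduction}. This is a randomized polynomial time algorithm with an oracle that rejects every negative instance and accepts every positive one with probability at least $1/2$. If an $\NP$-complete problem has such a reduction to a problem in $\P$, then $\NP=\RP$.

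We will need the following standard fact several times.
\begin{itemize}
\item[($*$)] A subgroup of $GL_n(\ZZ)$ in which no element has an eigenvalue of modulus greater than $1$ is virtually unitriangular in some rational basis.
\end{itemize}
Indeed, if $\zeta$ is an eigenvalue of an element congruent to $1$ modulo $3$, then $(\zeta-1)/3$ is an algebraic integer whose conjugates all have modulus less than $1$. So $\zeta=1$, and Kolchin's theorem applies.

The letters $C$ and $c$ denote positive constants that depend only on the group and may change from one occurrence to the next.

\subsection{Results and open questions}\label{sub:results}

We consider the following questions.
\begin{itemize}
\item[Q1.] Which finitely generated solvable groups have $\SSP$ in $\P$?
\item[Q2.] Which lattices in semisimple Lie groups have $\SSP$ in $\P$?
\item[Q3.] Is $\SSP$ either in $\P$ or $\NP$-complete for every lattice in a connected linear Lie group?
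\end{itemize}

Question Q1 is treated in Section~\ref{sec:solvable}. Let $G$ be finitely generated and virtually solvable, but not virtually nilpotent. Then $\SSP(G)$ is $\NP$-hard under randomized Cook reductions (Theorem~\ref{th:solvable}). If $G$ is virtually nilpotent-by-abelian, for instance metabelian or linear, then it is $\NP$-hard in the usual sense (Theorem~\ref{th:nilp_by_ab}). We do not know how to remove the randomness in general.

Sections~\ref{sec:agp} and~\ref{sec:higher} are devoted to lattices of higher rank. The answer to Q2 is that for a lattice in a connected semisimple linear group, $\SSP$ is in $\P$ if the real rank is at most one and is $\NP$-complete otherwise (Theorem~\ref{th:uniform} and Corollary~\ref{co:rank}).

In Section~\ref{sec:lie} we answer Q3 positively (Theorem~\ref{th:lie}). The problem is in $\P$ if the semisimple part of the Lie group has real rank at most one and every polycyclic subgroup of the lattice is virtually nilpotent. In all other cases it is $\NP$-complete. This dividing line resembles the one between thin and thick Lie groups found by Hume, Mackay and Tessera~\cite{HMT}, although we do not use their results.

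We leave three questions open.
\begin{itemize}
\item[OQ1.] Does Theorem~\ref{th:solvable} hold for deterministic reductions?
\item[OQ2.] Is $\SSP$ either in $\P$ or $\NP$-complete for every finitely generated linear group?
\item[OQ3.] Is there an amenable group with $\SSP$ in $\P$ that is not virtually nilpotent?
\end{itemize}

\section{$\SSP$ in solvable groups}\label{sec:solvable}

We first use a metabelian section of the group to simulate multiple choice by subset sum. Then we encode satisfiability by multiple choice up to an error in a commutator subgroup, and show how to cancel that error.

\subsection{Connection between multiple choice and subset sum}
The next lemma is a version of the arguments of Milnor~\cite{Milnor} and Wolf~\cite{Wolf}; compare~\cite{Breuillard}.

\begin{lemma}\label{le:affine}
Let $G$ be a finitely generated solvable group that is not virtually nilpotent. There are elements $a\in[G,G]$ and $t\in G$, a field $F$ with an absolute value, an element $\lambda\in F$ with $|\lambda|\ge3$, and a homomorphism $\pi$ from $\langle a,t\rangle$ to the affine group of $F$ such that
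\[
\pi(a)\colon x\mapsto x+1,\qquad \pi(t)\colon x\mapsto\lambda x.
\]
\end{lemma}

\begin{proof}
Let $j$ be least such that $Q=G/G^{(j+1)}$ is not virtually nilpotent, so $j\ge1$. Put $A=G^{(j)}/G^{(j+1)}$. The group $Q/A$ is virtually nilpotent and polycyclic. In particular it is finitely presented, so $A$ is a finitely generated module over it.

Suppose that for all $a\in A$ and $t\in Q$ there are $k,l\ge1$ with $(t^k-1)^la=0$. Then $\ZZ[t^{\pm1}]B$ is a finitely generated group whenever $B\le A$ is. As $Q/A$ is a product of finitely many cyclic subgroups, $A$ is a finitely generated group. By~($*$), a subgroup of finite index in $Q$ acts trivially on the torsion of $A$ and unitriangularly on the quotient by it. Hence $Q$ is virtually nilpotent, a contradiction.

So fix $a,t$ for which no such $k,l$ exist, and let $R$ be the quotient of $\ZZ[T^{\pm1}]$ by the annihilator of $a$, where $T$ acts as $t$. If $T$ had finite order modulo each of the finitely many minimal primes of $R$, some $T^k-1$ would be nilpotent. Therefore $R$ maps to a field $F$ generated by the image $\lambda$ of $T$, and $\lambda$ has infinite order. No nontrivial power of $t$ centralizes $Ra$, so $\langle a,t\rangle\cong R\rtimes\ZZ$. This group maps to the affine group of $F$ in the required way.

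There is an absolute value on $F$ with $|\lambda|\neq1$. It comes from the degree if $\lambda$ is transcendental, and from Kronecker's theorem if $\lambda$ is an algebraic number. It remains to replace $t$ by a power and to lift $a$ and $t$ to $G$.
\end{proof}

We keep this notation for the rest of the section. Let $K$ be the normal closure of $a$ in $\langle a,t\rangle$. For $u\in K$, the map $\pi(u)$ is the translation by an element $\nu(u)\in F$. For $a_i=t^iat^{-i}$ we have $\nu(a_i)=\lambda^i$. Since $|\lambda|\ge3$,
\begin{equation}\label{eq:dominant}
\Bigl|\sum_{i=0}^jc_i\lambda^i\Bigr|\ge\tfrac12|\lambda|^j\qquad\mbox{whenever } c_i\in\{0,\pm1\},\ c_j\ne0.
\end{equation}

\begin{proposition}\label{pr:mcp}
The problem $\MCP$, restricted to words in $a,t$ that represent elements of $K$, reduces to $\SSP(G)$.
\end{proposition}

\begin{proof}
Let $U_1,\ldots,U_m$ be an instance, and let $n$ bound $m$ and the lengths of all the words. Every $u\in U_k$ satisfies $|\nu(u)|\le n|\lambda|^n$. Put $M=3n+1$ and
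\[
P_k=(a_Mt)(a_{2M}t)\cdots(a_{kM}t),\qquad g_{k,u}=P_{k-1}^{-1}uP_k\quad(u\in U_k).
\]
List the elements $g_{k,u}$ in order of increasing $k$, and take $P_m$ as the target. Since $g_{1,u_1}\cdots g_{m,u_m}=u_1\cdots u_mP_m$, it suffices to show that a subsequence with product $P_m$ has exactly one term for each $k$.

We have $\pi(g_{k,u})\colon x\mapsto\lambda x+\lambda^{kM}+\lambda^{1-k}\nu(u)$. Comparing linear parts, we see that the subsequence has $m$ terms, say with indices $k_1\le\ldots\le k_m$. Comparing constant terms, we get
\[
\Bigl|\sum_{i=1}^m\lambda^{i-1+k_iM}-\sum_{i=1}^m\lambda^{i-1+iM}\Bigr|\le n^2|\lambda|^{2n}<\tfrac12|\lambda|^M.
\]
In each sum the exponents increase strictly and are at least $M$. By~\eqref{eq:dominant} the two sequences of exponents coincide, so $k_i=i$ for all $i$.
\end{proof}

\subsection{Encoding satisfiability}
Let $\varphi$ be a $3$-CNF formula with $n$ variables and $m$ clauses. Number the occurrences of variables by $e=1,\ldots,3m$, clause by clause, and let $v(e)$ be the index of the variable at occurrence $e$. For $b=(b_e)\in K^{3m}$, $\xi\in\{0,1\}^n$ and $\eta\in\{0,1\}^{3m}$ put
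\[
W(b;\xi,\eta)=\prod_{i=1}^n\ \prod_{v(e)=i}b_e^{\xi_i}\ \cdot\ \prod_{e=1}^{3m}b_e^{-\eta_e}.
\]
Call $(\xi,\eta)$ \emph{consistent} if $\eta_e=\xi_{v(e)}$ for all $e$. In that case we write $W(b;\xi)$; this word has zero exponent sum in every $b_e$. If $(\xi,\eta)$ is inconsistent, then some $b_e$ occurs in the word exactly once.

For $r\in\{0,1\}^n$ we define a sequence $I(b,r)$ of $n+m$ lists. The list of the $i$th variable consists of the products $\prod_{v(e)=i}b_e^{\xi_i}$ for $\xi_i=0,1$. The list of a clause consists of the products of $b_e^{-\eta_e}$ over its three occurrences, for those choices of $\eta_e$ for which the values $\eta_e\oplus r_{v(e)}$ satisfy the clause. A selection from these lists has product $W(b;\xi,\eta)$. A consistent selection with a given $\xi$ exists if and only if $\xi\oplus r$ satisfies $\varphi$.

\begin{theorem}\label{th:nilp_by_ab}
Let $G$ be finitely generated and virtually nilpotent-by-abelian, but not virtually nilpotent. Then $\SSP(G)$ is $\NP$-hard.
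\end{theorem}

\begin{proof}
Passing to a subgroup of finite index, assume that $[G,G]$ is nilpotent of class $s$. Then $K$ has class at most $s$. Take $b_e=a_e$, and let $\kappa_1,\ldots,\kappa_q$ be the basic commutators of weights $2,\ldots,s$ in the letters $b_e$. Their number is polynomial in $m$.

The word $W(b;\xi)$ has at most $6m$ letters and zero exponent sums. So in the free nilpotent group of class $s$ it equals $\kappa_1^{n_1}\cdots\kappa_q^{n_q}$ with $|n_i|\le Cm^s$. The constant does not depend on the number of letters, because $n_i$ can be found after deleting all but the at most $s$ letters that occur in $\kappa_i$.

Append to $I(b,0)$ the lists $\{\kappa_i^j: |j|\le Cm^s\}$ for $i=q,\ldots,1$. If $\varphi$ is satisfiable, this instance of $\MCP$ is positive. Conversely, suppose that some selection has product $1$. As $\nu(\kappa_i)=0$, we get $\sum_e(\xi_{v(e)}-\eta_e)\lambda^e=0$. By~\eqref{eq:dominant} the selection is consistent, so $\varphi$ is satisfiable. Now apply Proposition~\ref{pr:mcp}.
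\end{proof}

In general we have no description of the errors $W(b;\xi)$, but we can sample them. We will see that either a few samples suffice to cancel a typical error, or the errors are so varied that their products can serve as the elements $b_e$ one step further down the derived series. The proof of the next lemma uses the cube doubling idea of Babai and Szemer\'edi~\cite{BS}.

For group elements $w_1,\ldots,w_j$ put $Q_j=\{w_1^{\eps_1}\cdots w_j^{\eps_j}:\eps_i\in\{0,1\}\}$. For a probability distribution $D$ on a group, let $D^{[M]}$ be the distribution of a product of $M^2$ independent factors $w^\eps$, where $w$ has distribution $D$ and $\eps$ is an independent fair bit. Call a distribution \emph{$M$-spread} if every element has probability at most $2^{1-M/8}$.

\begin{lemma}\label{le:cube}
Let $w_0,w_1,\ldots,w_M$ be independent samples from $D$. If $D^{[M]}$ is not $M$-spread, then $w_0\in Q_M^{-1}Q_M$ with probability at least $3/4$.
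\end{lemma}

\begin{proof}
Suppose the probability is less than $3/4$. Call an index $j\in\{1,\ldots,M\}$ new if $w_j\notin Q_{j-1}^{-1}Q_{j-1}$. This event has the same probability as $w_0\notin Q_{j-1}^{-1}Q_{j-1}$, which exceeds $1/4$ because $Q_{j-1}\subseteq Q_M$. So the expected number of new indices exceeds $M/4$. It follows that with probability at least $1/8$ there are at least $M/8$ of them. In that case call the block $w_1,\ldots,w_M$ good.

Fix a block, let the bits be random, and consider the largest probability of a value of $w_1^{\eps_1}\cdots w_j^{\eps_j}$. It never increases with $j$. At a new index it is halved, since $Q_{j-1}$ and $Q_{j-1}w_j$ are disjoint. For a good block it is therefore at most $2^{-M/8}$ at the end.

A sample from $D^{[M]}$ is made of $M$ independent blocks. The probability that none is good is at most $(7/8)^M\le2^{-M/8}$. Multiplication by independent factors does not increase the largest probability of a value. Hence $D^{[M]}$ is $M$-spread.
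\end{proof}

\begin{theorem}\label{th:solvable}
Let $G$ be finitely generated and virtually solvable, but not virtually nilpotent. Then $3$-satisfiability has a randomized Cook reduction to $\SSP(G)$.
\end{theorem}

\begin{proof}
We may assume that $G$ is solvable. Let $d$ be the derived length of $K$. Given $\varphi$, put $M_d=16$ and
\[
M_s=8(n+3m+2M_{s+1}+4),\qquad s=d-1,\ldots,0.
\]
Let $E_0$ be the distribution of $a_1^{\eps_1}\cdots a_{M_0}^{\eps_{M_0}}$ with independent fair bits. By~\eqref{eq:dominant} these products are distinct, so $E_0$ is $M_0$-spread. Given $E_s$, let $D_{s+1}$ be the distribution of $W(b;\xi)$, where the $b_e$ are independent samples from $E_s$ and $\xi$ is uniform and independent of them. Put $E_{s+1}=D_{s+1}^{[M_{s+1}]}$.

Since $d$ is fixed, all these distributions can be sampled, as words in $a,t$, in polynomial time. By induction $E_s$ is supported on $K^{(s)}$. Thus $E_d$ is concentrated at $1$ and is not $M_d$-spread.

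For each $s=0,\ldots,d-1$ the algorithm does the following, with $M=M_{s+1}$. It draws, independently, a uniform $r\in\{0,1\}^n$, elements $b_e$ from $E_s$, and elements $w_1,\ldots,w_M$ from $D_{s+1}$. It appends to $I(b,r)$ the lists
\[
\{1,w_M^{-1}\},\ \ldots,\ \{1,w_1^{-1}\},\ \{1,w_1\},\ \ldots,\ \{1,w_M\},
\]
whose product is the symmetric set $Q_M^{-1}Q_M$. Using Proposition~\ref{pr:mcp} and the oracle, it decides whether this instance of $\MCP$ is positive. If so, it finds a selection with product $1$, by trying the entries of one list after another. It accepts if, for some $s$, the resulting assignment $\xi\oplus r$ satisfies $\varphi$.

An unsatisfiable formula is never accepted. Suppose that $x$ satisfies $\varphi$. Choose $s<d$ such that $E_s$ is $M_s$-spread and $E_{s+1}$ is not $M_{s+1}$-spread, and consider the corresponding round. The consistent selection with $\xi=x\oplus r$ is available. Its product $W(b;x\oplus r)$ has distribution $D_{s+1}$ and is independent of $w_1,\ldots,w_M$. By Lemma~\ref{le:cube} the instance is positive with probability at least $3/4$.

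Now fix an inconsistent pair $(\xi,\eta)$ and a choice in each of the $2M$ appended lists. Some $b_e$ occurs in the product exactly once. Given the other samples, only one value of $b_e$ makes the product trivial, so this happens with probability at most $2^{1-M_s/8}$. Hence the probability that some inconsistent selection has product $1$ is at most
\[
2^{n+3m+2M}\cdot2^{1-M_s/8}=\tfrac18.
\]
With probability at least $5/8$, then, the instance is positive and all its solutions are consistent. In that case the algorithm accepts.
\end{proof}

\begin{corollary}\label{co:solvable}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item Suppose $G$ is virtually solvable and $\NP\ne\RP$. Then $\SSP(G)\in\P$ if and only if $G$ is virtually nilpotent.
\item Suppose $G$ is linear over a field and has no non-abelian free subgroup. Then $\SSP(G)$ is in $\P$ if $G$ is virtually nilpotent, and is $\NP$-complete otherwise.
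\end{enumerate}
\end{corollary}

\begin{proof}
The virtually nilpotent case is in~\cite{MNU}. Part~(1) then follows from Theorem~\ref{th:solvable}. In part~(2), $G$ is virtually nilpotent-by-abelian by the Tits alternative~\cite{Tits} and the Lie--Kolchin theorem, so Theorem~\ref{th:nilp_by_ab} applies.
\end{proof}

\section{$\AGP$ and $\SSP$ in uniform lattices}\label{sec:agp}

In this section and the next, $L$ is a connected semisimple Lie group of real rank at least two, with trivial center and no compact factors, and $\Gamma$ is an irreducible uniform lattice in $L$. We write $X$ for the symmetric space of $L$, $d_X$ for its metric, and $o$ for a base point. Standard facts on lattices and on symmetric spaces can be found in~\cite{Morris,Raghunathan} and~\cite{Eberlein}. Here we show that $\SSP(\Gamma)$ is as hard as $\AGP(\Gamma)$, and that $\AGP(\Gamma)$ can measure distances in $X$ quite accurately.

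We view $L$ as a group of matrices acting on its Lie algebra $\mathfrak g$. By Margulis's arithmeticity theorem, $\mathfrak g$ has a basis in which the structure constants and the entries of all elements of $\Gamma$ lie in a real number field $\mathbb K$. Enlarging $\mathbb K$, we may assume that the Cartan decomposition at $o$, a maximal split abelian subalgebra $\mathfrak a$ and its root spaces $\mathfrak g_\alpha$ are defined over $\mathbb K$.

Real numbers, elements of $L$ and points of $X$ are computed to a sufficiently large polynomial number of digits. All matrices that occur have norm at most exponential in a polynomial, and all numerical tests leave room for error, so we do not mention rounding errors again.

Let $\rho$ be such that every point of $X$ is within $\rho$ of $\Gamma o$, and let $\Omega$ be the compact symmetric set $\{g\in L: d_X(o,go)\le\rho+4\}$.

\begin{lemma}\label{le:round}
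Given $h\in L$ with $d_X(o,ho)\le n$, one can compute in time polynomial in $n$ words for an element of $\Gamma\cap h\Omega$ and for an element of $\Gamma\cap\Omega h$.
\end{lemma}

\begin{proof}
Start with $\gamma=1$. As long as $d_X(\gamma o,ho)\ge\rho+3$, this distance can be reduced by at least $3$ by replacing $\gamma$ with $\gamma x$, where $x$ is one of the finitely many elements of $\Gamma$ with $d_X(o,xo)\le2\rho+3$. After $O(n)$ steps we have $\gamma\in h\Omega$. For the second element, apply this to $h^{-1}$ and invert.
\end{proof}

In~\cite{FNU}, $\AGP(G)$ is reduced to $\SSP(G*F_2)$ by attaching freely independent elements to the vertices of the graph. We use the same reduction, but find sufficiently independent elements inside $\Gamma$. They are products of proximal elements, put in general position in the manner of~\cite{AMS}.

\begin{proposition}\label{pr:agp_to_ssp}
$\AGP(\Gamma)$ reduces to $\SSP(\Gamma)$.
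\end{proposition}

\begin{proof}
Let the given graph have size $n$, counting the lengths of the labels. Discarding unnecessary vertices, we may number the vertices $1,\ldots,l$ so that every edge increases the number, the initial vertex is $1$, and the terminal vertex is $l>1$.

Fix a regular element $H_0\in\mathfrak a$ and put $h_s=\exp(sH_0)$. Let $\mathfrak n^+$ and $\mathfrak n^-$ be the sums of the positive and of the negative root spaces. The group $L$ acts on $V=\bigwedge^{\dim\mathfrak n^+}\mathfrak g$, which has an inner product coming from the Cartan decomposition. Let $e_\pm$ be unit vectors spanning the top exterior powers of $\mathfrak n^\pm$, and let $\Pi_\pm$ be the orthogonal projections onto them. There is $\kappa>0$ such that, as operators on $V$,
\begin{equation}\label{eq:proximal}
h_{\pm s}=e^{\kappa s}\bigl(\Pi_\pm+O(e^{-cs})\bigr),\qquad s\ge0.
\end{equation}

First we compute $P_j,Q_j\in L$, for $j=1,\ldots,l$, such that they and their inverses have norm at most $e^{Cn}$, and
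\begin{equation}\label{eq:transverse}
|\langle P_i^{-1}UP_je_-,e_+\rangle|\ge e^{-Cn},\qquad |\langle Q_i^{-1}Q_je_+,e_-\rangle|\ge e^{-Cn}
\end{equation}
for all $i\ne j$ and all $U\in\Gamma$ of length at most $n$.

Since the big Bruhat cell is dense, the vectors $\exp(Y)e_-$ with $Y\in\mathfrak n^+$ span the same subspace as $Le_-$. This subspace is $U$-invariant and contains $e_+$. Hence
\[
(Y,Y')\mapsto\langle\exp(-Y)U\exp(Y')e_-,e_+\rangle
\]
is a nonzero polynomial on $\mathfrak n^+\times\mathfrak n^+$. Substituting $Y=A+iB$ and $Y'=A+jB$, we get a nonzero polynomial in the coordinates of $(A,B)$. Its number of variables is fixed, and its degree is less than a constant $D$. Up to a fixed factor, its coefficients lie in $\mathbb K$ and have denominators and Galois conjugates bounded by $e^{Cn}$. So its nonzero coefficients lie between $e^{-Cn}$ and $e^{Cn}$ in absolute value.

Set the $k$th coordinate of $(A,B)$ equal to $2^{C'nD^k}$, with $C'$ a large integer constant. Then in every one of these polynomials a single term is more than twice the sum of the others in absolute value. Thus $P_j=\exp(A+jB)$ satisfy~\eqref{eq:transverse}. The $Q_j$ are found in the same way in $\exp\mathfrak n^-$.

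Next, for $g,g'\in\Omega$ and $x\in L$ put $w=gxg'$. The product of $\langle we_+,e_+\rangle$ and $\langle w^{-1}e_-,e_-\rangle$ is a polynomial in $x$ that does not vanish identically on $L$. By the Borel density theorem it does not vanish identically on $\Gamma$. By compactness of $\Omega$, there is a fixed finite subset of $\Gamma$ in which we can always choose $x$ so that both factors have absolute value at least $c$.

Let $s=C''n^2$, with $C''$ large. Lemma~\ref{le:round} gives elements $Q_jh_sg$ and $g'h_sP_j^{-1}$ of $\Gamma$. Placing a suitable $x$ between them, we obtain words for
\[
v_j=Q_jh_sw_jh_sP_j^{-1}\in\Gamma,\qquad j=1,\ldots,l.
\]
By~\eqref{eq:proximal} there are scalars $c_j,c_j'$, bounded and bounded away from zero, with
\begin{align*}
v_j&=e^{2\kappa s}\bigl(c_jQ_j\Pi_+P_j^{-1}+O(e^{Cn-cs})\bigr),\\
v_j^{-1}&=e^{2\kappa s}\bigl(c_j'P_j\Pi_-Q_j^{-1}+O(e^{Cn-cs})\bigr).
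\end{align*}

By a \emph{reduced product of length $q$} we mean a product of $q$ factors that are alternately of the form $v_i$ and $v_j^{-1}$, with distinct neighboring indices, where an element $U\in\Gamma$ of length at most $n$ may be inserted between each $v_i$ and the following $v_j^{-1}$. An element $U$ by itself counts as a reduced product of length $0$. Let $q\le2n+1$, and divide such a product by $e^{2\kappa sq}$. By~\eqref{eq:transverse} the product of the main terms has norm between $e^{-Cn^2}$ and $e^{Cn^2}$, and the other terms contribute at most $e^{Cn^2-cs}$. So the logarithm of the norm of a reduced product is $2\kappa sq+O(n^2)$. If $C''$ is large, two such reduced products that are equal in $\Gamma$ have the same length.

For each edge from $i$ to $j$ with label $u$, take the element $v_iuv_j^{-1}$. List these elements in order of increasing $i$, and take $v_1v_l^{-1}$ as the target. A path from $1$ to $l$ with trivial label gives a solution.

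Conversely, take a solution and split its sequence of edges into maximal runs that form directed paths. If there are $k$ runs, its product is a reduced product of length $2k$. Hence $k=1$, and $v_iUv_j^{-1}=v_1v_l^{-1}$, where $U$ is the label of a path from $i$ to $j$. If $i\ne1$, then $v_1^{-1}v_iUv_j^{-1}=v_l^{-1}$ equates reduced products of lengths $3$ and $1$. So $i=1$ and $U=v_l^{-1}v_j$. For the same reason $j=l$, and therefore $U=1$.
\end{proof}

Recall that the partition problem is $\NP$-complete~\cite{GJ}. It asks, for positive integers $m_1,\ldots,m_k$ written in binary, whether $\sum\sigma_im_i=0$ for some signs $\sigma_i$. In the next statement $d$ is either $d_X$, or the pseudometric on $X$ given by the distance between projections to one irreducible factor. In both cases $d$ is $L$-invariant, is at most $d_X$, and is additive along geodesics of $X$.

\begin{proposition}\label{pr:distance}
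Let $\delta\colon\ZZ\to[0,\infty)$ satisfy $\delta(0)=0$ and $\inf_{m\ne0}\delta(m)>0$. Suppose that from an instance $m_1,\ldots,m_k$ of the partition problem of size $n$ one can compute in polynomial time words $A_{i,+},A_{i,-}$ in $\Gamma$, a point $p\in X$ and a number $\tau\ge0$, with $d_X(o,p)$ and $\tau$ polynomially bounded, such that for all choices of signs
\begin{equation}\label{eq:distance}
\Bigl|\,d(p,A_{1,\sigma_1}\cdots A_{k,\sigma_k}p)-\sqrt{\tau^2+\delta\bigl(\textstyle\sum\sigma_im_i\bigr)^2}\,\Bigr|\le2^{-n}.
\end{equation}
Then $\AGP(\Gamma)$ is $\NP$-hard.
\end{proposition}

\begin{proof}
Let $\delta_0\in(0,1]$ be a lower bound for $\delta(m)$, $m\ne0$, and put $\eta=\delta_0^2/(8\tau+4)$. Then $\sqrt{\tau^2+\delta_0^2}\ge\tau+4\eta$, and we may assume that $n$ is so large that $2^{-n}\le\eta$. Write $\gamma_\sigma$ for the product in~\eqref{eq:distance}. We have $d(p,\gamma_\sigma p)\le\tau+\eta$ if $\sum\sigma_im_i=0$, and $d(p,\gamma_\sigma p)\ge\tau+3\eta$ otherwise.

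After conjugating by an element given by Lemma~\ref{le:round}, we may assume that $p$ lies in the ball $\Omega o$. Choose a polynomially bounded integer $l\ge1$ with $d_X(p,\gamma_\sigma p)\le l$ for all $\sigma$, and put $\eps=\eta/(4l)$. Let $Y$ be an $\eps$-dense subset of $\Omega o$ of polynomial size that contains $p$. Let $T$ be the finite set of $x\in\Gamma$ for which the balls $\Omega o$ and $x\Omega o$ are within distance $2$. For $y,y'\in Y$ and $x\in T$ compute a multiple $\omega(y,x,y')$ of $\eps$ between $d(y,xy')$ and $d(y,xy')+2\eps$.

Consider the acyclic graph whose vertices are the triples $(i,y,s)$ with $0\le i\le l$, $y\in Y$, and $s$ a multiple of $\eps$ in $[0,\tau+2\eta]$. Its edges are
\[
(i,y,s)\overset{x}{\longrightarrow}\bigl(i+1,\,y',\,s+\omega(y,x,y')\bigr),\qquad x\in T.
\]
The initial vertex is $(0,p,0)$, and every vertex $(l,p,s)$ is joined to a terminal vertex by an edge with trivial label. By the triangle inequality, the label $\gamma$ of a path from the initial to the terminal vertex satisfies $d(p,\gamma p)\le\tau+2\eta$.

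On the other hand, every $\gamma\in\Gamma$ with $d_X(p,\gamma p)\le l$ and $d(p,\gamma p)\le\tau+\eta$ is such a label. To see this, divide the geodesic from $p$ to $\gamma p$ into $l$ equal parts. Approximate the division points within $\eps$ by points $\gamma_iy_i$ with $\gamma_i\in\Gamma$ and $y_i\in Y$, where $\gamma_0=1$, $\gamma_l=\gamma$ and $y_0=y_l=p$. The labels $\gamma_i^{-1}\gamma_{i+1}$ lie in $T$, and the corresponding values of $\omega$ add up to at most $d(p,\gamma p)+4l\eps\le\tau+2\eta$.

Put in front of this graph a chain of $k$ pairs of parallel edges labeled by $A_{i,\pm}$. Since $d(p,\gamma^{-1}p)=d(p,\gamma p)$, the result is a positive instance of $\AGP(\Gamma)$ if and only if $\sum\sigma_im_i=0$ for some signs.
\end{proof}

\section{$\SSP$ in uniform lattices of higher rank}\label{sec:higher}

We now construct the words required by Proposition~\ref{pr:distance}. Distances in a Lie group are measured in a fixed left-invariant Riemannian metric, and the \emph{size} of an element is its distance from $1$. An element of size $\eps$ moves a point $y$ of the symmetric space by at most $\eps e^{C(1+d_X(o,y))}$.

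The first part of the next lemma is the Solovay--Kitaev algorithm; see~\cite{DN}, and~\cite{Kuperberg} for noncompact groups and for its use in hardness proofs. The second part follows the idea of Bouland and Giurgica-Tiron~\cite{BG}, who replace inverses by words in which first order errors cancel. We need it when $S$ is a simple factor of $L$ or an open subgroup of the isometry group of a real hyperbolic space, and we include the proof.

\begin{lemma}\label{le:sk}
Let $S$ be such a group, $\Phi\le S$ a finite subgroup, and $B\subseteq S$ a compact neighborhood of $\Phi$. There are $\eps_0>0$ and $C$ with the following property. Given a finite set $\Sigma\subseteq S$ that has an element within $\eps_0$ of every point of $B$, an element $s\in B$ and an integer $n\ge2$, one can compute a word in $\Sigma^{\pm1}$ of length at most $n^C$ whose value is within $e^{-n}$ of $s$. The time is polynomial in $n$ and $|\Sigma|$. If $\Phi$ fixes no nonzero vector of $\Lie(S)$, the word can be chosen without inverse letters.
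\end{lemma}

\begin{proof}
Suppose we can approximate every element of $B$ within $\eps\le\eps_0$. We show that a bounded number of such approximations can be concatenated to approximate $s$ within $C\eps^{3/2}$. For small $\eps_0$, a recursion of depth $O(\log n)$ then proves the lemma.

Let $w$ approximate $s$, so that $w^{-1}s=\exp Y$ with $|Y|\le C\eps$. As $\Lie(S)$ has a basis of brackets, $Y$ is a sum of boundedly many terms $[Y_i,Y_i']$ with $|Y_i|,|Y_i'|\le C\sqrt\eps$. Let $x_i$ and $y_i$ approximate $\exp Y_i$ and $\exp Y_i'$. By the Campbell--Hausdorff formula,
\[
x_iy_ix_i^{-1}y_i^{-1}=\exp\bigl([Y_i,Y_i']+O(\eps^{3/2})\bigr).
\]
So the product of $w$ and these commutators is within $C\eps^{3/2}$ of $s$.

For the second part it suffices to approximate $x^{-1}$ within $C\eps^2$ without inverses, where $x$ is one of the $x_i,y_i$. Let $\Phi=\{\phi_1,\ldots,\phi_q\}$. The directed graph on $\Phi$ with edges $g\to g\phi_j$, labeled by variables $t_j$, has an Euler circuit that starts at $1$ with the label $t_1$. Let $E(t_1,\ldots,t_q)$ be the word read along it. If $t_j=\exp(Z_j)\phi_j$ with $|Z_j|\le C\eps$, then
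\[
E(t_1,\ldots,t_q)=\exp\Bigl(\sum_j\sum_{g\in\Phi}\Ad(g)Z_j+O(\eps^2)\Bigr).
\]
The inner sums are fixed by $\Phi$, so they vanish. Take $t_1=xx'$, where $x'$ approximates $x^{-1}\phi_1\in B$, and let $t_j$ approximate $\phi_j$ for $j>1$. The resulting word has the form $x\bar x$, and $\bar x$ is within $C\eps^2$ of $x^{-1}$.
\end{proof}

In such a group $S$, with symmetric space $X_S$ and base point $o$, fix a unipotent one-parameter subgroup $u_s$ and a one-parameter subgroup $b_t$ with $b_t^{-1}u_sb_t=u_{e^ts}$. Put $\delta(m)=d_{X_S}(o,u_mo)$. This function satisfies the conditions of Proposition~\ref{pr:distance}. We always take $B$ to contain the elements $u_s$ with $|s|\le1$.

Let $m_1,\ldots,m_k$ be an instance of the partition problem of size $n$, and let $y=b_no$. The element $u_{e^{-n}m}$ moves $y$ by exactly $\delta(m)$. Suppose that $s_{i,\pm}\in S$ are within $e^{-Cn}$ of $u_{\pm e^{-n}m_i}$, for a large enough $C$. Since $k\le n$ and $d_{X_S}(o,y)=O(n)$, we then have, for all signs,
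\begin{equation}\label{eq:unipotent}
\Bigl|\,d_{X_S}(y,s_{1,\sigma_1}\cdots s_{k,\sigma_k}y)-\delta\bigl(\textstyle\sum\sigma_im_i\bigr)\Bigr|\le2^{-n-1}.
\end{equation}

\begin{proposition}\label{pr:product}
If $L$ is not simple, then $\AGP(\Gamma)$ is $\NP$-hard.
\end{proposition}

\begin{proof}
Let $S$ be a simple factor of $L$. Since $\Gamma$ is irreducible, its projection to $S$ is dense, so it contains a fixed finite set $\Sigma$ as in Lemma~\ref{le:sk}, with $\Phi=1$. The lemma gives words $A_{i,\pm}$ in $\Gamma$ whose projections $s_{i,\pm}$ satisfy~\eqref{eq:unipotent}. Apply Proposition~\ref{pr:distance} to the pseudometric coming from $X_S$, with $\tau=0$ and with $p$ the point whose coordinate is $y$ in $X_S$ and the base point in the other factors.
\end{proof}

\subsection{Simple groups}
Now let $L$ be simple. There is no dense projection, and we replace it by an approximate homomorphism, defined on positive words that travel along a singular geodesic.

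Choose restricted roots $\alpha,\beta$ such that the only roots proportional to $\alpha$ are $\pm\alpha$, and $2(\alpha,\beta)/(\beta,\beta)=-1$. In a reduced root system take two adjacent simple roots with $\alpha$ no longer than $\beta$. In type $BC$ take $\alpha=e_1-e_2$ and $\beta=2e_2$. Choose $H\in\mathfrak a$ on which $\pm\alpha$ vanish and no other root does. Put $f_t=\exp(tH)$, and let $Z$ be the centralizer of $H$ in $L$.

The orbit $Zo$ is the union of the geodesics parallel to $f_to$. It is totally geodesic, and it is the product of the Euclidean space $\ker\alpha$ and a symmetric space of rank one with roots $\pm\alpha$. The latter is, up to scale, a real hyperbolic space $\HH^q$ with $q\ge2$. The group $Z$ centralizes $\ker\alpha$ and acts on the Euclidean factor by translations. Let $\theta$ denote its action on $\HH^q$, and put $S=\theta(Z)$. Then $\theta(f_t)=1$, and $S$ contains all orientation-preserving isometries.

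If $q=2$, then $S$ is the full isometry group. Indeed, consider the homomorphism $SL_2(\RR)\to L$ associated with $\beta$. The image of $-1$ centralizes $\mathfrak a$ and acts on $\mathfrak g_{\pm\alpha}$ as $-1$, so it induces a reflection of $\HH^2$.

Use the upper half-space model with base point $(0,\ldots,0,1)$. Let $u_s$ be the translation by $s$ in the first coordinate, and $b_t$ the dilation by $e^{-t}$. Let $\Phi$ consist of the elements of $S$ that fix the base point and have diagonal differential there. It contains all diagonal sign matrices of determinant $1$, and all diagonal sign matrices if $q=2$. Hence $\Phi$ fixes no nonzero vector of $\Lie(S)=\bigwedge^2\RR^q\oplus\RR^q$. Moreover, $\Phi$ contains an involution $\iota$ with $\iota u_s\iota=u_{-s}$: change the sign of the first coordinate and, if $q\ge3$, also of the second. Fix $B$ and $\eps_0$ as in Lemma~\ref{le:sk}.

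Let $U^+$ and $U^-$ be the unipotent subgroups given by the roots that are positive, respectively negative, on $H$. Both are normalized by $Z$, and multiplication $U^-\times Z\times U^+\to L$ is a diffeomorphism onto an open set. As $t\to\infty$, the map $g\mapsto f_tgf_{-t}$ contracts $U^-$ exponentially, and its inverse contracts $U^+$ exponentially.

\begin{lemma}\label{le:letters}
There is a constant $J$ such that, given $N$, one can compute in time polynomial in $N$ words $\gamma_1,\ldots,\gamma_J$ in $\Gamma$ and elements $z_1,\ldots,z_J\in Z$ of bounded size with the following properties. Every point of $B$ is within $\eps_0$ of some $\theta(z_j)$, and
\begin{equation}\label{eq:letters}
f_{-N/2}\,\gamma_j\,f_{N/2}=\nu_j^-\,f_Nz_j\,\nu_j^+,
\end{equation}
where $\nu_j^\pm\in U^\pm$ have size at most $Ce^{-cN}$.
\end{lemma}

\begin{proof}
Let $g\in L$ and $z\in Z$. We claim that there is $x\in\Gamma$ with $gx\in U^-z'U^+$, where $z'\in Z$ and $\theta(z')$ is as close to $\theta(z)$ as we wish.

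By the Howe--Moore theorem the flow $f_t$ on $\Gamma\backslash L$ is mixing. So for a small neighborhood $O$ of $1$ and all large $t$, there are $x\in\Gamma$ and $g_1,g_2\in O$ with $gx=g_1f_tzg_2$. Write $g_1=\mu_1^-\zeta_1\mu_1^+$ and $zg_2=\mu_2^-\zeta_2\mu_2^+$ with $\mu_i^\pm\in U^\pm$ small, $\zeta_1\in Z$ near $1$ and $\zeta_2\in Z$ near $z$. By contraction, $\mu_1^+f_t\mu_2^-=f_{t/2}\,g_3\,f_{t/2}$ with $g_3$ near $1$, so $g_3\in U^-\zeta_3U^+$ with $\zeta_3\in Z$ near $1$. Hence $gx\in U^-f_t\zeta_1\zeta_3\zeta_2U^+$. As $\theta(f_t)=1$, the claim follows.

Fix an $\eps_0/2$-dense subset $\{s_1,\ldots,s_J\}$ of $B$. For given $x$ and $j$, the condition that $gx\in U^-z'U^+$ with $\theta(z')$ at distance less than $\eps_0/2$ from $s_j$ is open in $g$. Since $\Omega$ is compact, a fixed finite table provides, for every $g\in\Omega$ and every $j$, an element $x_j\in\Gamma$ such that
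\[
gx_j=\mu_j^-z_j\mu_j^+,
\]
where the three factors have bounded size and $\theta(z_j)$ is within $\eps_0/2$ of $s_j$.

By Lemma~\ref{le:round} we find a word for an element $f_Ng\in\Gamma$ with $g\in\Omega$. Put $\gamma_j=f_Ngx_j$. Then~\eqref{eq:letters} holds with $\nu_j^-=f_{N/2}\mu_j^-f_{-N/2}$ and $\nu_j^+=f_{-N/2}\mu_j^+f_{N/2}$.
\end{proof}

\begin{lemma}\label{le:words}
Let $N$ be large, and let $\gamma=\gamma_{j_1}\cdots\gamma_{j_l}$ and $z=f_{lN}z_{j_1}\cdots z_{j_l}$. For $y\in X$ and $p=f_{N/2}y$ we have
\[
|d_X(p,\gamma p)-d_X(y,zy)|\le e^{C(l+d_X(o,y))-cN}.
\]
\end{lemma}

\begin{proof}
Let $\eps=Ce^{-cN}$ be the bound from Lemma~\ref{le:letters}. We show by induction on $i$ that
\[
f_{-N/2}\,\gamma_{j_1}\cdots\gamma_{j_i}\,f_{N/2}=\nu^-f_{iN}w_i\,\nu^+,
\]
where $\nu^-\in U^-$ has size at most $(2-2^{1-i})\eps$, $\nu^+\in U^+$ has size at most $2\eps$, and $w_i$ is obtained from $z_{j_1}\cdots z_{j_i}$ by inserting elements of $Z$ of size at most $C\eps$ between the factors.

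For $i=1$ this is~\eqref{eq:letters}. For the step, let $j=j_{i+1}$ and write $\nu^+\nu_j^-=\mu^-\zeta\mu^+$, with $\mu^\pm\in U^\pm$ and $\zeta\in Z$ of size at most $C\eps$. The new product is
\[
\Bigl(\nu^-\cdot(f_{iN}w_i)\mu^-(f_{iN}w_i)^{-1}\Bigr)\;f_{(i+1)N}\,w_i\zeta z_j\;\Bigl((f_Nz_j)^{-1}\mu^+(f_Nz_j)\cdot\nu_j^+\Bigr).
\]
The first conjugation contracts $U^-$ by a factor of at most $(Ce^{-cN})^i$, and the second contracts $U^+$ by a factor of at most $Ce^{-cN}$. For large $N$ the two conjugates have size at most $2^{-i}\eps$ and $\eps$, respectively. This completes the induction.

For $i=l$ we have $f_{lN}w_l=z\zeta'$, where $\zeta'$ has size at most $C^l\eps$. Therefore
\[
d_X(p,\gamma p)=d_X\bigl((\nu^-)^{-1}y,\;z\zeta'\nu^+y\bigr),
\]
and the elements $(\nu^-)^{-1}$ and $\zeta'\nu^+$ move $y$ by at most $e^{C(l+d_X(o,y))-cN}$.
\end{proof}

\begin{proposition}\label{pr:simple}
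If $L$ is simple, then $\AGP(\Gamma)$ is $\NP$-hard.
\end{proposition}

\begin{proof}
Let $m_1,\ldots,m_k$ be an instance of the partition problem of size $n$. Apply Lemma~\ref{le:letters}, with $N$ to be chosen below, and then Lemma~\ref{le:sk} to $\Sigma=\{\theta(z_1),\ldots,\theta(z_J)\}$. We get words $R,A_1,\ldots,A_k$ in $J$ letters, without inverses, whose values in $S$ approximate $\iota,u_{e^{-n}m_1},\ldots,u_{e^{-n}m_k}$ within $e^{-Cn}$. Put
\[
A_{i,+}=A_iRR,\qquad A_{i,-}=RA_iR.
\]
Their values $s_{i,\pm}$ in $S$ approximate $u_{\pm e^{-n}m_i}$, so~\eqref{eq:unipotent} holds if $C$ is large.

The words $A_{1,\sigma_1}\cdots A_{k,\sigma_k}$ differ from each other only in the order of their letters. Their common length $l$ is bounded by a polynomial in $n$ that does not depend on $N$. Let $z_\sigma\in Z$ and $\gamma_\sigma\in\Gamma$ be their values when the $j$th letter is read as $f_Nz_j$ and as $\gamma_j$, respectively. All $z_\sigma$ induce the same translation of the Euclidean factor of $Zo$. Let $\tau\le ClN$ be its length. View $y=b_no$ as a point of $Zo$ with Euclidean coordinate zero. By~\eqref{eq:unipotent} and the Pythagorean theorem,
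\[
\Bigl|\,d_X(y,z_\sigma y)-\sqrt{\tau^2+\delta\bigl(\textstyle\sum\sigma_im_i\bigr)^2}\,\Bigr|\le2^{-n-1}.
\]
Let $N$ be a sufficiently large polynomial in $n$, and let $p=f_{N/2}y$. By Lemma~\ref{le:words}, $d_X(p,\gamma_\sigma p)$ differs from $d_X(y,z_\sigma y)$ by at most $2^{-n-1}$. So~\eqref{eq:distance} holds with $d=d_X$, and Proposition~\ref{pr:distance} applies.
\end{proof}

Since $\Gamma$ is linear, Propositions~\ref{pr:agp_to_ssp}, \ref{pr:product} and~\ref{pr:simple} give the main result of this section.

\begin{theorem}\label{th:uniform}
Let $\Gamma$ be an irreducible uniform lattice in a connected semisimple Lie group of real rank at least two, with trivial center and no compact factors. Then $\SSP(\Gamma)$ is $\NP$-complete.
\end{theorem}

\section{$\SSP$ in lattices in linear Lie groups}\label{sec:lie}

Now let $\Gamma$ be any lattice in a connected Lie group $L$ that has a faithful finite-dimensional representation. Let $\bar L$ be obtained from $L$ by dividing by the solvable radical, and then by the center and the compact factors. Let $r$ be the real rank of $\bar L$. It is a standard consequence of theorems of Auslander and Wang that the image $\bar\Gamma$ of $\Gamma$ is a lattice in $\bar L$, and that the kernel $\Delta$ of $\Gamma\to\bar\Gamma$ is virtually polycyclic; see~\cite[Chapter VIII]{Raghunathan} and~\cite{Geng}. In particular, $\Gamma$ is finitely generated. We begin with two structural facts of a familiar kind.

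\begin{lemma}\label{le:cases}
If $r\ge2$, then $\bar\Gamma$ is irreducible and uniform, or contains $F_2\times F_2$, or contains a polycyclic subgroup that is not virtually nilpotent.
\end{lemma}

\begin{proof}
A reducible lattice contains a product of two lattices in noncompact semisimple groups, and hence $F_2\times F_2$. Let $\bar\Gamma$ be irreducible and non-uniform. By Margulis's arithmeticity theorem and Godement's criterion, it is commensurable with $\mathbf G(\ZZ)$, where $\mathbf G$ is an adjoint, $\QQ$-simple, $\QQ$-isotropic group of real rank $r$.

Take a maximal proper parabolic $\QQ$-subgroup, with unipotent radical $\mathbf U$. In a Levi factor defined over $\QQ$, let $\mathbf M$ be the identity component of the common kernel of the $\QQ$-characters. The group $\mathbf M$ has real rank $r-1\ge1$. By the theorem of Borel and Harish-Chandra, $\mathbf M(\ZZ)$ is a lattice in $\mathbf M(\RR)$. By Borel density, its Zariski closure contains a nontrivial $\RR$-split torus, so it is not virtually unipotent.

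The action of $\mathbf M$ on $\Lie(\mathbf U)$ is faithful. Indeed, its kernel also centralizes the opposite nilpotent subalgebra, which is the dual module, and the two generate $\Lie(\mathbf G)$. By~($*$), some $g\in\mathbf M(\ZZ)$ has an eigenvalue of modulus greater than $1$ on $\Lie(\mathbf U)$. The group $\mathbf U(\ZZ)\rtimes\langle g\rangle$ is then polycyclic and not virtually nilpotent, and so is its intersection with $\bar\Gamma$.
\end{proof}

\begin{lemma}\label{le:distortion}
Suppose that every polycyclic subgroup of $\Gamma$ is virtually nilpotent. Then $\Delta$ is virtually nilpotent. If $\bar\Lambda\le\bar\Gamma$ is finitely presented with polynomially bounded Dehn function, then $\Delta$ is at most polynomially distorted in the preimage $\Lambda\le\Gamma$ of $\bar\Lambda$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\Delta_0$ be a torsion-free nilpotent characteristic subgroup of finite index in $\Delta$, and let $\mathfrak d$ be the Lie algebra of its real Malcev completion. Conjugation by $\Gamma$ preserves a lattice in $\mathfrak d$. For $\gamma\in\Gamma$ the group $\Delta_0\langle\gamma\rangle$ is polycyclic, hence virtually nilpotent, so the eigenvalues of $\gamma$ on $\mathfrak d$ are roots of unity. By~($*$), an element of length $n$ acts on $\mathfrak d$ by a matrix of norm polynomial in $n$. It therefore conjugates a fixed element of $\Delta_0$ to one of polynomial length in $\Delta_0$.

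The group $\Lambda/\Delta_0$ maps onto $\bar\Lambda$ with finite kernel, so its Dehn function is polynomially bounded. A word of length $n$ that represents an element of $\Delta_0$ is thus a product of polynomially many conjugates of relators of $\Lambda/\Delta_0$, with conjugators of polynomial length. In $\Lambda$ these relators represent finitely many elements of $\Delta_0$. So $\Delta_0$, and with it $\Delta$, is at most polynomially distorted.
\end{proof}

The algorithm in the next proposition adapts the one for hyperbolic groups in~\cite{MNU}, and the use of polynomial growth in~\cite{FNU}.

\begin{proposition}\label{pr:rank_one}
Suppose that $r\le1$, and that $\Delta$ is virtually nilpotent and at most polynomially distorted in $\Gamma$. Then $\AGP(\Gamma)\in\P$.
\end{proposition}

\begin{proof}
If $\bar L$ is trivial or is $PSL_2(\RR)$, then $\bar\Gamma$ is a hyperbolic group, and we let $X$ be its Cayley graph. Otherwise let $X$ be the symmetric space of $\bar L$; in this case $\bar\Gamma$ has algebraic entries in a suitable basis~\cite{Raghunathan,GR}. Either way $X$ is Gromov hyperbolic, and $d_X(o,\gamma o)$ can be approximated in polynomial time. The number of elements of $\bar\Gamma$ that move $o$ by at most $s$ is at most exponential in $s$.

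Consider a graph of size $n$ whose labels have length at most one. Call $\gamma\in\Gamma$ \emph{short} if its word length is at most $n$ and $d_X(o,\gamma o)\le C_1\log n$, for a large constant $C_1$. There are polynomially many short elements. Indeed, they have polynomially many images in $\bar\Gamma$, two with the same image differ by an element of polynomial length in $\Delta$, and $\Delta$ has polynomial growth~\cite{Wolf}.

We maintain a table of directed paths, with at most one path for each pair of endpoints and each value of the label in $\Gamma$. We start with the edges. As long as possible, we add a concatenation of two paths in the table that has a short label and gives a new entry. The word problem in $\Gamma$ is in $\P$, so this takes polynomial time. We accept if the table contains a path from the initial to the terminal vertex with trivial label, or if these two vertices coincide.

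It remains to show that a nonempty path with trivial label leads to such an entry. Let $1=g_0,g_1,\ldots,g_k=1$ be the values of its prefixes. By the tree approximation lemma~\cite[Chapter 2]{GH}, the points $g_io$ can be mapped to points $y_i$ of a metric tree so that no distance increases and none decreases by more than $C\log n$. Thus $y_0=y_k$, and consecutive points are within a constant $C_0$ of each other.

Delete from the sequence $y_0,\ldots,y_k$ an interior term farthest from $y_0$. By the four point condition in the tree, its two neighbors are within $C_0$ of each other. Continue until only the ends are left. Whenever $y_i$ and $y_j$ become neighbors, the element $g_i^{-1}g_j$ is short, and it is the product of the elements for two earlier pairs of neighbors. By induction the table has an entry with this label between the corresponding vertices. The last such entry is the required one.
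\end{proof}

\begin{theorem}\label{th:lie}
Let $\Gamma$ be a lattice in a connected linear Lie group whose semisimple part has real rank $r$. If $r\le1$ and every polycyclic subgroup of $\Gamma$ is virtually nilpotent, then $\SSP(\Gamma)$ and $\AGP(\Gamma)$ are in $\P$. Otherwise both are $\NP$-complete.
\end{theorem}

\begin{proof}
Both problems are in $\NP$, and $\SSP(\Gamma)$ reduces to $\AGP(\Gamma)$. If some polycyclic subgroup is not virtually nilpotent, then $\SSP(\Gamma)$ is $\NP$-hard by~\cite{NU} or Theorem~\ref{th:nilp_by_ab}. Assume there is no such subgroup. As $\Delta$ is virtually polycyclic, there is none in $\bar\Gamma$ either.

Let $r\le1$. Then $\bar\Gamma$ is hyperbolic relative to virtually nilpotent subgroups, so its Dehn function is polynomially bounded~\cite{Farb,GHR}. Lemma~\ref{le:distortion} and Proposition~\ref{pr:rank_one} give $\AGP(\Gamma)\in\P$.

Let $r\ge2$. By Lemma~\ref{le:cases}, $\bar\Gamma$ has a subgroup $\bar\Lambda$ that is either $F_2\times F_2$ or an irreducible uniform lattice in $\bar L$. The problem $\SSP(\bar\Lambda)$ is $\NP$-hard by~\cite{LZ} in the first case and by Theorem~\ref{th:uniform} in the second. In both cases $\bar\Lambda$ is a CAT(0) group, so its Dehn function is at most quadratic. By Lemma~\ref{le:distortion} there is a polynomial $q$ such that an element of $\Delta$ of length at most $n$ in the preimage $\Lambda$ has length at most $q(n)$ in $\Delta$.

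Given an instance of $\SSP(\bar\Lambda)$ of size $n$, lift its words to $\Lambda$ letter by let\-ter, and append $q(n)$ copies of a list of the generators of $\Delta$ and their inverses. A solution of the new instance projects to a solution of the old one. A solution of the old instance lifts to a product that differs from the target by an element of $\Delta$ of length at most $q(n)$, which the appended terms supply. So $\SSP(\Lambda)$, and with it $\SSP(\Gamma)$, is $\NP$-hard.
\end{proof}

\begin{corollary}\label{co:rank}
Let $\Gamma$ be a lattice in a connected semisimple linear Lie group. Then $\SSP(\Gamma)$ is in $\P$ if the real rank is at most one, and is $\NP$-complete otherwise.
\end{corollary}

\begin{proof}
Here $\Delta$ is finite. Apply Proposition~\ref{pr:rank_one} and Theorem~\ref{th:lie}.
\end{proof}

\end{document}
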